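\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short solution of the Kozlov completeness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Kozlov asked for which intervals $I\subseteq(0,1)$ the dilations $\mathbf{1}_I(kx)$, $k=1,2,\dots$, of the odd $2$-periodic extension of $\mathbf{1}_I$ are complete in $L^2[0,1]$. Dan and Guo proved that exactly ten intervals with rational endpoints have this property. We give a short proof of their theorem. It rests on an estimate for the second Taylor coefficient of a logarithm, and its only input from analytic number theory is Dirichlet's theorem on primes in progressions. Together with Vinogradov's theorem on exponential sums over primes, the same estimate excludes irrational endpoints. Hence the ten intervals are the full answer to Kozlov's question.

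\tableofcontents

\section{Introduction}

Every $\varphi\in L^2=L^2[0,1]$ is the sum of a sine series
$$\varphi(x)=\sum_{n=1}^\infty a_n\sqrt2\sin(n\pi x),$$
which extends it to an odd function of period $2$ on $\mathbb{R}$. Write $\varphi\in\mathcal{C}$ if the dilations $\varphi(kx)$, $k=1,2,\dots$, span a dense subspace of $L^2$. The problem of describing $\mathcal{C}$ goes back to Wintner \cite{Win} and Beurling \cite{Beu}. The following case originates in the work of Kozlov \cite{Koz}.

\vskip2mm
\noindent\textbf{Kozlov Completeness Problem:} \emph{find all intervals $I=(\alpha,\beta)\subseteq(0,1)$ such that $\mathbf{1}_I\in\mathcal{C}$.}
\vskip2mm

The early results concern $\alpha=0$. Akhiezer established completeness for $\beta=1$. Kozlov announced completeness for $\beta=\frac12,\frac23$ and incompleteness for several other values, including all those near $\frac13$, and Nikolski later supplied proofs. Accounts of this history are given in \cite{DG1,DG2} and in the recent survey \cite{Ni}. The case of rational endpoints was settled by Dan and Guo \cite[Theorem 1.1]{DG2}.

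\begin{thm}[Dan--Guo]\label{main}
Suppose that $0\le\alpha<\beta\le1$ are rational. The intervals $I=(\alpha,\beta)$ with $\mathbf{1}_I\in\mathcal{C}$ are exactly
$$(0,1),\ (0,\tfrac12),\ (\tfrac12,1),\ (0,\tfrac23),\ (\tfrac13,\tfrac23),\ (\tfrac13,1),\ (\tfrac14,\tfrac34),\ (\tfrac15,\tfrac35),\ (\tfrac25,\tfrac45),\ (\tfrac16,\tfrac56).$$
\end{thm}

Their proof starts from the theorem of Saias and Weingartner \cite{SW} on zeros of Dirichlet series with periodic coefficients, which in turn depends on a weak joint universality property of $L$-functions obtained from Brouwer's fixed point theorem. It also uses the decomposition of periodic sequences according to primitive characters, the linear independence of $L$-functions over Dirichlet polynomials, Gauss sums, the cyclicity theorem of Neuwirth, Ginsberg and Newman \cite{NGN}, and a classification of the sets with denominator at most $6$. These tools yield further theorems on unions of intervals, which we do not discuss.

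The purpose of this paper is to prove Theorem \ref{main} without any of these tools. With little extra work the method also gives the following result, which appears to be new and which completes the solution of Kozlov's problem.

\begin{thm}\label{irr}
If $0\le\alpha<\beta\le1$ and at least one of $\alpha,\beta$ is irrational, then $\mathbf{1}_{(\alpha,\beta)}\notin\mathcal{C}$.
\end{thm}

The idea is as follows. By a remark of Beurling, completeness forces a certain power series, with one variable for each prime, to have no zeros. Give a common value $t$ to the variables belonging to a finite set $P$ of primes, and put $S=\sum_{p\in P}1/p$. The resulting function of $t$ is bounded by $e^{O(S)}$, so the second Taylor coefficient of its logarithm is $O(S)$. But this coefficient is essentially a sum over pairs of primes, of total weight $S^2$, which measures how far the coefficients are from being multiplicative. Taking $S$ large therefore forces multiplicativity.

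Section 2 collects the classical facts that we need. The argument just described is carried out in Section 3. It leaves fourteen rational intervals, which are examined in Section 4. Theorem \ref{irr} is proved in Section 5 and plays no part in the proof of Theorem \ref{main}.

\section{Preliminaries}

The letters $p$ and $r$ always denote primes, $\phi$ is Euler's function, and $\mathbb{D}$ is the open unit disk.

\subsection{Facts from analytic number theory}

We use Dirichlet's theorem in Mertens' form \cite[Section 4.3]{MV}: if $\gcd(a,q)=1$, then
\begin{equation}\label{dirichlet}
\sum_{\substack{p\le x\\ p\equiv a\ (\mathrm{mod}\ q)}}\frac1p=\frac{\log\log x}{\phi(q)}+O_q(1)\qquad(x\to\infty).
\end{equation}
For Theorem \ref{main} we need only that the left side is unbounded. For Theorem \ref{irr} we also need Vinogradov's theorem \cite[Chapter XI]{Vin}: for every irrational $\xi$,
\begin{equation}\label{vinogradov}
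\sum_{p\le x}e^{i\pi p\xi}=o\Big(\frac{x}{\log x}\Big)\qquad(x\to\infty).
\end{equation}

\subsection{The Beurling--Wintner transform and two classical criteria}

Let $\mathcal{H}^2$ be the Hilbert space of Dirichlet series $\sum a_nn^{-s}$ with $\sum|a_n|^2<\infty$ \cite{HLS}. The Beurling--Wintner transform is the unitary map $L^2\to\mathcal{H}^2$ sending $\sqrt2\sin(n\pi x)$ to $n^{-s}$. It turns dilation by $k$ into multiplication by $k^{-s}$. Call $D\in\mathcal{H}^2$ \emph{cyclic} if the series $k^{-s}D$, $k\ge1$, span a dense subspace.

For $I=(\alpha,\beta)$ put
\begin{equation}\label{f}
f(n)=2\cos(n\pi\alpha)-2\cos(n\pi\beta),\qquad D_I(s)=\sum_{n=1}^\infty\frac{f(n)}{n^{s+1}}.
\end{equation}
Note that $f(1)>0$. Since $\int_I\sin(n\pi x)\,dx=f(n)/(2\pi n)$, we have $\mathbf{1}_I\in\mathcal{C}$ if and only if $D_I$ is cyclic.

For a finite set $P$ of primes, let $\mathbb{D}^P$ consist of the families $z=(z_p)$ with $|z_p|<1$ for $p\in P$ and $z_p=0$ for all other primes. Let $\mathbb{D}_0^\infty$ be the union of all these polydisks. For $z\in\mathbb{D}_0^\infty$, denote by $n\mapsto z(n)$ the completely multiplicative function with $z(1)=1$ and $z(p)=z_p$. Then $\sum_n|z(n)|=\prod_p(1-|z_p|)^{-1}<\infty$. To a bounded function $h:\mathbb{N}\to\mathbb{C}$ we attach
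$$F_h(z)=\sum_{n=1}^\infty\frac{h(n)z(n)}{n},\qquad z\in\mathbb{D}_0^\infty.$$
On each $\mathbb{D}^P$ this is an absolutely convergent power series in which different $n$ give different monomials. In particular, $F_h$ determines $h$.

\begin{lem}[Beurling \cite{Beu}]\label{nec}
If $\mathbf{1}_I\in\mathcal{C}$, then $F_f$ has no zero in $\mathbb{D}_0^\infty$.
\end{lem}
\begin{proof}
The functional $\sum a_nn^{-s}\mapsto\sum a_nz(n)$ is bounded and nonzero on $\mathcal{H}^2$. Its value at $k^{-s}D_I$ is $z(k)F_f(z)$. So if $F_f(z)=0$, then $D_I$ is not cyclic.
\end{proof}

The next lemma is also known; compare \cite[Sections 1.4(C) and 1.6(C)]{Ni} and \cite[Proposition 2.11]{DG2}, where the same sieve is used.

\begin{lem}\label{suf}
Let $\psi$ be a Dirichlet character, possibly $\psi\equiv1$. Let $D$ be the product of $L(s+1,\psi)=\sum\psi(n)n^{-s-1}$, a nonzero constant, and finitely many factors of the form $1-\lambda p^{-s}$ with $|\lambda|\le1$. Then $D$ is cyclic.
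\end{lem}
\begin{proof}
The closed span $\mathcal{M}$ of the series $k^{-s}D$ is stable under multiplication by Dirichlet polynomials. Suppose that $G\in\mathcal{H}^2$ and $(1-\lambda p^{-s})G\in\mathcal{M}$. Then $G-\lambda^Np^{-Ns}G\in\mathcal{M}$ for every $N$. The subtracted term is bounded in norm and has no coefficients of index below $p^N$, so it tends weakly to $0$. Hence $G\in\mathcal{M}$. Removing the factors one by one, we obtain $L(s+1,\psi)\in\mathcal{M}$. Therefore $\mathcal{M}$ contains
$$L(s+1,\psi)\prod_{p\le N}\Big(1-\frac{\psi(p)}{p^{s+1}}\Big)=\sum_{\gcd(n,N!)=1}\frac{\psi(n)}{n^{s+1}},$$
whose squared distance from $1$ is at most $\sum_{n>N}n^{-2}$. Thus $1\in\mathcal{M}$, and $\mathcal{M}=\mathcal{H}^2$.
\end{proof}

\section{A necessary condition for periodic coefficients}

The aim of this section is the following result.

\begin{thm}\label{rigid}
Let $f:\mathbb{N}\to\mathbb{C}$ be any function of period $q$ such that $F_f$ has no zero in $\mathbb{D}_0^\infty$. Then
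$$f(1)f(an)=f(a)f(n)\qquad\text{for all } a,n\ge1\text{ with }\gcd(a,q)=1.$$
\end{thm}

The statement can be deduced from \cite{SW}. The use of the primes in a residue class as free parameters also appears there, and goes back to Davenport and Heilbronn \cite{DH}. Those authors construct zeros. We use instead the following inequality, which comes from the standard Borel--Carath\'eodory argument.

\begin{lem}\label{key}
Let $h:\mathbb{N}\to\mathbb{C}$ satisfy $h(1)=1$ and $|h|\le M$, and let $P$ be a finite set of primes such that $F_h$ has no zero in $\mathbb{D}^P$. For $u,v\in\mathbb{C}^P$ put
$$B(u,v)=\sum_{p,r\in P}\big(h(pr)-h(p)h(r)\big)\frac{u_pv_r}{pr},\qquad \|u\|=\sum_{p\in P}\frac{|u_p|}{p}.$$
If $|u_p|\le1$ for all $p\in P$, then
$$|B(u,u)|\le 8\|u\|+5M.$$
\end{lem}
\begin{proof}
The function $E(t)=F_h(tu)=1+e_1t+e_2t^2+\cdots$ is holomorphic and zero-free in $\mathbb{D}$, and
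$$|E(t)|\le M\prod_{p\in P}\Big(1-\frac{|u_p|}{p}\Big)^{-1}\le e^{K},\qquad K=\log M+2\|u\|.$$
Write $\log E(t)=b_1t+b_2t^2+\cdots$. The harmonic function $K-\log|E|$ is nonnegative and equals $K$ at the origin. Hence for $0<\rho<1$,
$$|b_2|\rho^2=\Big|\frac1\pi\int_0^{2\pi}\big(K-\log|E(\rho e^{i\tau})|\big)e^{-2i\tau}\,d\tau\Big|\le 2K,$$
and so $|b_2|\le2K$. On the other hand,
$$e_1=\sum_{p\in P}\frac{h(p)u_p}{p},\qquad e_2=\sum_{\substack{p,r\in P\\ p\le r}}\frac{h(pr)u_pu_r}{pr},$$
which gives
$$2b_2=2e_2-e_1^2=B(u,u)+\sum_{p\in P}\frac{h(p^2)u_p^2}{p^2}.$$
The last sum has modulus at most $M$. Thus $|B(u,u)|\le4K+M\le8\|u\|+5M$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{rigid}}]
Fix $z\in\mathbb{D}_0^\infty$ and define
$$h_z(m)=\frac1{F_f(z)}\sum_{n=1}^\infty\frac{f(mn)z(n)}{n},\qquad m\ge1.$$
Then $h_z(1)=1$ and $h_z$ has period $q$. Put $M=\max_m|h_z(m)|$.

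Let $\gcd(a,q)=1$, and let $P$ be a finite set of primes $p\equiv a\pmod q$ with $z_p=0$. Every $w\in\mathbb{D}^P$ has support disjoint from that of $z$, so unique factorization gives
$$F_{h_z}(w)=\frac1{F_f(z)}\sum_{m,n\ge1}\frac{f(mn)w(m)z(n)}{mn}=\frac{F_f(z+w)}{F_f(z)}\ne0.$$
Apply Lemma \ref{key} with all $u_p=1$. By periodicity it reads
$$\big|h_z(a^2)-h_z(a)^2\big|\,S^2\le8S+5M,\qquad S=\sum_{p\in P}\frac1p.$$
By (\ref{dirichlet}) we can make $S$ arbitrarily large, while $M$ does not depend on $P$. Hence
\begin{equation}\label{square}
h_z(a^2)=h_z(a)^2\qquad\text{whenever }\gcd(a,q)=1.
\end{equation}

Given such an $a$, choose $j<k$ with $a^{2^j}\equiv a^{2^k}\pmod q$. Iterating (\ref{square}), we find that $h_z(a)^{2^j}=h_z(a)^{2^k}$. So $h_z(a)$ lies in a finite set independent of $z$. The continuous function $t\mapsto h_{tz}(a)$ is therefore constant on $[0,1]$, whence $h_z(a)=h_0(a)=f(a)/f(1)$. In other words,
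$$f(1)\sum_{n=1}^\infty\frac{f(an)z(n)}{n}=f(a)\sum_{n=1}^\infty\frac{f(n)z(n)}{n}\qquad\text{for all }z\in\mathbb{D}_0^\infty.$$
Comparing coefficients proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\alpha$ and $\beta$ are rational, and $f$ is given by (\ref{f}). We first reduce the problem to fourteen intervals and then decide each of them.

\subsection{Determining the endpoints}

The symmetry of the endpoints used below was found, by a different route, in \cite[Theorem 5.1]{DG2}.

\begin{lem}\label{fourteen}
If $\mathbf{1}_I\in\mathcal{C}$, then one of the following holds:
\begin{itemize}
\item[(1)] $I$ is one of $(\frac25,\frac45)$, $(\frac14,\frac34)$, $(\frac15,\frac35)$, $(\frac16,\frac56)$;
\item[(2)] $\alpha,\beta\in\{0,\frac13,\frac12,\frac23,1\}$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $q$ so that $W=\{e^{\pm i\pi\alpha},e^{\pm i\pi\beta}\}$ consists of $q$-th roots of unity. We have $f(n)=\sum_{\omega\in W}c_\omega\omega^n$, and every $c_\omega$ is nonzero because $\cos\pi\alpha\ne\cos\pi\beta$. Let $\gcd(a,q)=1$. Lemma \ref{nec} and Theorem \ref{rigid} give
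$$f(1)\sum_{\omega\in W}c_\omega(\omega^a)^n=f(a)\sum_{\omega\in W}c_\omega\omega^n,\qquad n\ge1.$$
The numbers $\omega^a$ are distinct, and geometric sequences with distinct nonzero ratios are linearly independent. So $\omega^a\in W$ for every $\omega\in W$.

Consequently, if $W$ contains one root of unity of order $d$, it contains all $\phi(d)$ of them, and $\phi(d)\le|W|\le4$. If some such $d$ has $\phi(d)=4$, then $d=5,8,10$ or $12$ and these roots fill $W$. This gives the four intervals in (1), in that order. Otherwise all the orders belong to $\{1,2,3,4,6\}$, which is (2).
\end{proof}

\subsection{The fourteen remaining intervals}

\noindent\textbf{Case 1.} $I$ is as in Lemma \ref{fourteen} (1).

For $d=5,8,12$, let $\psi_d$ be the Dirichlet character mod $d$ equal to $1$ on the classes $\pm1$ and to $-1$ on the other two reduced classes. Evaluating (\ref{f}) over one period, we get
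$$f=\sqrt5\,\psi_5,\quad\sqrt8\,\psi_8,\quad\sqrt{12}\,\psi_{12}\qquad\text{for}\qquad I=(\tfrac25,\tfrac45),\quad(\tfrac14,\tfrac34),\quad(\tfrac16,\tfrac56),$$
respectively. For $I=(\frac15,\frac35)$ we get $f(n)=(-1)^{n+1}\sqrt5\,\psi_5(n)$. Since $\psi_5(2)=-1$, this means that $D_I=\sqrt5\,(1+2^{-s})L(s+1,\psi_5)$. By Lemma \ref{suf}, $\mathbf{1}_I\in\mathcal{C}$ for all four intervals.

\vskip2mm
\noindent\textbf{Case 2.} $I$ is as in Lemma \ref{fourteen} (2).

Let $\delta_d(n)=d$ if $d\mid n$, and $\delta_d(n)=0$ otherwise. Then $\sum\delta_d(n)n^{-s-1}=d^{-s}\zeta(s+1)$. With $X=2^{-s}$ and $Y=3^{-s}$, it follows that $\sum2\cos(n\pi\theta)n^{-s-1}=R_\theta(X,Y)\,\zeta(s+1)$, where
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\theta&0&\frac13&\frac12&\frac23&1\\ \hline
2\cos(n\pi\theta)&2\delta_1&\delta_1-\delta_2-\delta_3+\delta_6&\delta_4-\delta_2&\delta_3-\delta_1&2\delta_2-2\delta_1\\
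R_\theta&2&(1-X)(1-Y)&X^2-X&Y-1&2X-2
\end{array}$$
Hence, with $R=R_\alpha-R_\beta$,
$$D_I=R(2^{-s},3^{-s})\,\zeta(s+1),\qquad F_f(z)=R(z_2,z_3)\prod_p\Big(1-\frac{z_p}{p}\Big)^{-1}.$$
The ten polynomials $R$ are listed below. The four zeros are those given in \cite[Appendix]{DG2}.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}[t]{c|c}
I&R\\ \hline
(0,1)&2(2-X)\\
(0,\frac12)&(2-X)(1+X)\\
(\frac12,1)&(2-X)(1-X)\\
(0,\frac23)&3-Y\\
(\frac13,\frac23)&(2-X)(1-Y)\\
(\frac13,1)&(1-X)(3-Y)
\end{array}
\qquad
\begin{array}[t]{c|c|c}
I&R&\text{zero in }\mathbb{D}^2\\ \hline
(0,\frac13)&2-(1-X)(1-Y)&(-\frac12,-\frac13)\\
(\frac13,\frac12)&(1-X)(1+X-Y)&(-\frac12,\frac12)\\
(\frac12,\frac23)&1-X+X^2-Y&(\frac12,\frac34)\\
(\frac23,1)&1-2X+Y&(\frac12,0)
\end{array}$$
Lemma \ref{suf} shows that $\mathbf{1}_I\in\mathcal{C}$ for the six intervals on the left. Lemma \ref{nec} shows that $\mathbf{1}_I\notin\mathcal{C}$ for the four on the right. Theorem \ref{main} is proved. \hfill$\square$

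\section{Proof of Theorem \ref{irr}}

We now apply Lemma \ref{key} with oscillating weights. The underlying principle, that multiplicative behavior is incompatible with an irrational frequency, is familiar from Daboussi's theorem \cite{DD}. Put $S(x)=\sum_{p\le x}1/p$. We need one preparatory lemma.

\begin{lem}\label{means}
Let $\theta$ be an irrational endpoint of $I$, let $f$ be given by (\ref{f}), and put $h=f/f(1)$. Then the limit
$$g(n)=\lim_{x\to\infty}\frac1{S(x)}\sum_{p\le x}\frac{h(np)e^{-i\pi p\theta}}{p}$$
exists for every $n\ge1$. Moreover, $g(1)\ne0$, and $g(n)=0$ for all large $n$.
\end{lem}
\begin{proof}
For real $\xi$ consider
$$A(\xi)=\lim_{x\to\infty}\frac1{S(x)}\sum_{p\le x}\frac{e^{i\pi p\xi}}{p}.$$
If $\xi$ is irrational, then $A(\xi)=0$ by (\ref{vinogradov}) and partial summation. If $\xi$ is rational and $e^{i\pi\xi}$ has order $d$, then by (\ref{dirichlet}) the limit exists and is the average of the primitive $d$-th roots of unity. In particular, $A(\xi)=1$ only for $\xi\in2\mathbb{Z}$.

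Let $\theta'$ be the other endpoint. Writing the cosines in (\ref{f}) as exponentials, we see that $g(n)$ exists and that
$$\pm f(1)g(n)=A\big((n-1)\theta\big)+A\big(-(n+1)\theta\big)-A(n\theta'-\theta)-A(-n\theta'-\theta).$$
At most one integer $m$ makes $m\theta'-\theta$ rational, since two such integers would make $\theta'$, and then $\theta$, rational. Hence all four terms vanish for large $n$. For $n=1$ the first two values of $A$ are $1$ and $0$. At least one of the last two is $0$, and neither is $1$, because $0<|\theta\pm\theta'|<2$. Thus $g(1)\ne0$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{irr}}]
Keep the notation of Lemma \ref{means}, and suppose that $\mathbf{1}_I\in\mathcal{C}$. By Lemma \ref{nec}, we may apply Lemma \ref{key} to $h$ with $M=4/f(1)$ and any $P$. Let $2\le x\le y$, let $P$ be the set of primes up to $y$, and put
$$u_p=\begin{cases}e^{-i\pi p\theta},&p\le x,\\ 0,&x<p\le y,\end{cases}\qquad\qquad v_p=\frac{S(x)}{S(y)}\,e^{-i\pi p\theta}\quad(p\le y).$$
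Then $\|u\|=\|v\|=S(x)$. The vectors $w^\pm=(u\pm v)/2$ have entries of modulus at most $1$ and satisfy $\|w^\pm\|\le S(x)$. Since $B$ is symmetric and bilinear,
$$|B(u,v)|=|B(w^+,w^+)-B(w^-,w^-)|\le16S(x)+10M.$$
Divide by $S(x)^2$ and let $y\to\infty$ with $x$ fixed. By the definition of $g$,
$$\Big|\frac1{S(x)}\sum_{p\le x}\big(g(p)-g(1)h(p)\big)\frac{e^{-i\pi p\theta}}{p}\Big|\le\frac{16}{S(x)}+\frac{10M}{S(x)^2}.$$
Now let $x\to\infty$. The right side tends to $0$. Since $g(p)=0$ for large $p$, the left side tends to $|g(1)|^2>0$. This contradiction proves the theorem.
\end{proof}

\end{document}
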